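\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}

\title[Poisson varieties and twisted cotangent bundles]{Birational structure of Poisson varieties over a base of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E05, 53D17, 37F75}

\begin{document}

\begin{abstract}
We classify, up to birational equivalence, the generically symplectic projective Poisson varieties of dimension $2b$ which fibre over a $b$-dimensional manifold of general type. This follows from an additive Liouville theorem, valid in every rank: Hamiltonian flows along a positive characteristic sheaf generate a birational action of a vector group.
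\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The birational classification of projective Poisson varieties is the semi-classical counterpart of Artin's problem on noncommutative function fields \cite{Art97}. It is understood for surfaces (e.g.\ see \cite{BM05,Pym18}). In particular, a non-zero Poisson structure on a surface which fibres over a curve $B$ of genus at least two is birational to the canonical one on $T^*B$.

In higher dimension the classification is open. The known results concern threefolds on which the bracket has finitely many zeros \cite{Dru99}, Fano threefolds of Picard number one \cite{CLN96,LPT13}, and manifolds containing a compact symplectic leaf with finite fundamental group \cite{DPPT22}.

\medskip

In this paper we find the analogue, in every dimension, of the statement above on ruled surfaces. We do not obtain the whole classification. In particular, we do not classify Poisson structures on rationally connected varieties, and we do not prove Bondal's conjecture on their degeneracy loci (see Section \ref{s_open}).

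\medskip

If $\beta$ is a closed rational $2$-form on a variety $B$, we denote by $T^*_\beta B$ the cotangent bundle of $B$ with its Poisson structure twisted by $\beta$ (cf.\ \S\ref{s_poisson}). Our main result is:

\begin{theorem}\label{t_main}
Let $(X,\sigma)$ be a normal projective Poisson variety and let $f\colon X\to B$ be a surjective morphism with connected fibres onto a smooth projective variety of general type of dimension $b\ge 1$. Let $d$ be the generic rank of the span of the Hamiltonian vector fields of the functions in $\C(B)$.

Then the following hold:
\begin{enumerate}
\item $\C(B)$ is Poisson commutative, and $X$ is birational over $B$ to a product $Y\times \mathbb A^d$ in such a way that $\sigma$ is invariant under the translations of $\mathbb A^d$ and these Hamiltonian vector fields span the tangent spaces of $\mathbb A^d$.
\item If $\sigma$ is generically symplectic then $d=b$ and $\dim X\ge 2b$. If moreover $\dim X=2b$, then $(X,\sigma)$ is birational to $T^*_\beta B$ for some closed rational $2$-form $\beta$.
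\item Every pair $(B,\beta)$ arises as in (2), with $X$ smooth. Two pairs $(B,\beta)$ and $(B',\beta')$ give birational Poisson varieties if and only if there is a birational map $\varphi\colon B\dashrightarrow B'$ such that $\beta-\varphi^*\beta'$ is the differential of a rational $1$-form.
\end{enumerate}
\end{theorem}

We deduce it from a statement in which the fibration is replaced by a foliation, whose leaves need not be algebraic. The terms are defined in Section \ref{s_prel}. For example, a sheaf is positive if its minimal slope with respect to some ample divisor is positive.

\begin{theorem}\label{t_liouville}
Let $(X,\sigma)$ be a normal projective Poisson variety of generic rank $2k$. Let $\cG$ be a coisotropic foliation on $X$ whose characteristic sheaf $\cA$ has rank $d\geq 1$ and is positive.

Then $\C(X)=L(p_1,\dots,p_d)$ for a subfield $L=\C(Y)$ and elements $p_1,\dots,p_d$ algebraically independent over $L$, such that
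\begin{enumerate}
\item $\cA$ is generically spanned by $\partial/\partial p_1,\dots,\partial/\partial p_d$, and $\cG$ is the pull-back of a foliation on $Y$;
\item $L$ is a Poisson subfield of rank $2k-2d$ and, for $y\in L$, the brackets $\{p_i,y\}$ and $\{p_i,p_j\}$ belong to $L[p_1,\dots,p_d]$ and have degree at most one and two respectively; and
\item if $k=d$ then $(X,\sigma)$ is birational to a twisted cotangent bundle of a foliation of rank $d$ on $Y$.
\end{enumerate}
\end{theorem}

For an arbitrary foliation, positivity gives algebraic and rationally connected leaves \cite{Bost01,BMcQ16,CP19}. In Theorem \ref{t_liouville} the leaves of $\cA$ are rational over the field of first integrals, and the flows along them are rational maps.

A second application concerns Poisson structures without a degeneracy divisor. Their symplectic foliation has trivial canonical class, but it need not be semistable. We describe its destabilising part, with no assumption on the singularities.

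\begin{theorem}\label{t_unstable}
Let $(X,\sigma)$ be a normal projective Poisson variety whose rank is equal to $2k>0$ outside a subset of codimension at least two, and let $\cF$ be its symplectic foliation. Let $T^{>0}\subset T_\cF$ be the part of positive slope of the Harder--Narasimhan filtration with respect to an ample divisor.

If $T^{>0}\ne 0$, then Theorem \ref{t_liouville} applies with $\cA=T^{>0}$ in codimension one. In particular, if $X$ is not ruled then $T_\cF$ is semistable for every polarisation, and if $T^{>0}$ has rank $k$ then $(X,\sigma)$ is birational to a twisted cotangent bundle of a foliation.
\end{theorem}

\subsection{Sketch of the proof}
As in the classical Liouville theorem, the Hamiltonian vector fields of the local first integrals of $\cG$ commute, and they define a flat connection along $\cA$ (cf.\ \cite{Wei71}). The difficulty is that these vector fields are only defined locally and the leaves run through the singularities, so there is no evident reason for the flows to be complete.

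We proceed in three steps. First, we restrict the formal exponential map of the connection to a curve $C$ on which $\cA$ is ample. This gives a map to $X$ from the formal neighbourhood of the zero section of $\cA|_C$. Next, we combine Hartshorne's finiteness theorem for formal-rational functions \cite{Har68} with the scaling action on the fibres, to show that this map is rational. Finally, we find a basis of $\cA$ made of commuting rational vector fields, whose flows then form a birational action of $\mathbb G_a^d$. The hypothesis that $B$ is of general type is only used to find the curves $C$.

\section{Preliminaries}\label{s_prel}

\subsection{Notations and preliminary results}
We work over $\C$. Throughout, $X$ is a normal projective variety of dimension $n$, with smooth locus $X^\circ$ and function field $K$. Slopes of sheaves on $X^\circ$ are computed on general complete intersection curves.

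Recall that a vector bundle on a smooth projective curve is ample if and only if all its non-zero quotient bundles have positive degree \cite{Har71}. Tensor products of ample bundles are ample.

A non-zero torsion free sheaf $\cV$ on $X^\circ$ is called {\bf positive} if the following holds. Let $Z\subset X$ be any closed subset of codimension at least two such that $X\setminus Z$ is smooth and $\cV$ is locally free on it. Let $W$ be any countable union of proper closed subsets of $X$. Then there exist a smooth projective curve $C$ and a morphism $\gamma\colon C\to X\setminus Z$ such that $\gamma(C)\not\subset W$ and $\gamma^*\cV$ is ample.

\begin{lemma}\label{l_positive}
Let $\cV$ be a non-zero torsion free sheaf on $X^\circ$.
\begin{enumerate}
\item If $\mu_{\min}(\cV)>0$ with respect to some ample divisor, then $\cV$ is positive.
\item If $\cV$ is positive, then every map $\cV\otimes\cV\to\cO_{X^\circ}$ is zero. Moreover, every non-zero torsion free sheaf which receives a generically surjective map from $\cV$ is positive.
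\item If $f\colon X\to B$ is a surjective morphism onto a smooth projective variety of general type of dimension $b\ge1$, then $f^*\Omega^1_B|_{X^\circ}$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
By the restriction theorem \cite{MR82,Fle84}, the Harder--Narasimhan filtration of $\cV$ restricts to that of $\cV|_C$, where $C$ is a very general complete intersection curve of large degree. This gives (1).

For (2), we enlarge $Z$ and $W$ so that the sheaves involved are locally free along $\gamma(C)$ and the given map has its generic rank at the generic point of $\gamma(C)$. Both claims now follow from the facts on ample bundles recalled above.

To prove (3), let $B_c$ be the canonical model of $B$ \cite{BCHM10}. There is an open subset $B^\circ\subset B_c$, with complement of codimension at least two, which is identified with an open subset of $B$. The tangent sheaf of $B_c$ is semistable with respect to the ample divisor $K_{B_c}$ \cite{Gue16}. Hence a general complete intersection $C_B$ of $b-1$ members of a large pluricanonical system lies in $B^\circ$, and $\Omega^1_B|_{C_B}$ is ample.

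The pull-back of this linear system to $f^{-1}(B^\circ)$ is base point free. Take $C_B$ very general and cut the projective scheme $f^{-1}(C_B)$ by $n-b$ very general hyperplanes. By Bertini's theorem, any component $C$ of the result is a smooth curve which misses $Z$, is not contained in $W$ and dominates $C_B$. Thus $f^*\Omega^1_B|_C$ is ample.
\end{proof}

We refer to \cite{HM68} for formal-rational functions. We need the following theorem of Hartshorne \cite[Theorem 6.7]{Har68}. Let $C$ be a smooth connected curve with ample normal bundle in a smooth projective variety $P$. Then the field of formal-rational functions on the completion of $P$ along $C$ is a finite extension of $\C(P)$.

\begin{lemma}\label{l_formal}
Let $V$ be an ample vector bundle of rank $d\ge 1$ on a smooth projective curve $C$. Let $\mathbb V=\Spec_C\Sym V^*$ be its total space and let $\widehat{\mathbb V}$ be the completion along the zero section.

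Then every formal-rational function on $\widehat{\mathbb V}$ is a rational function on $\mathbb V$.
\end{lemma}

\begin{proof}
Let $K'$ be the field of formal-rational functions on $\widehat{\mathbb V}$. The zero section has normal bundle $V$. Hartshorne's theorem, applied to the projective completion of $\mathbb V$, shows that $K'$ is finite over $\C(\mathbb V)$.

Let $t_1,\dots,t_d$ be a basis of $V^*$ at the generic point of $C$. Set $s=t_1$ and $K_0=\C(C)(t_2/t_1,\dots,t_d/t_1)$. Expansion at the generic point of $C$ gives inclusions
\[
\C(\mathbb V)=K_0(s)\subset K'\subset K_0(\!(s)\!).
\]
In particular, $K_0$ is algebraically closed in $K'$. Thus $K'$ is the function field of a smooth geometrically connected projective curve $\Gamma$ over $K_0$, and $s$ defines a finite morphism $\pi\colon\Gamma\to\mathbb P^1_{K_0}$.

For each $\lambda\in\C^*$, scaling the fibres of $V$ by $\lambda$ is an automorphism of $\widehat{\mathbb V}$. It induces an automorphism of $K'$ which fixes $K_0$ and sends $s$ to $\lambda s$. The branch locus of $\pi$ is finite and invariant under all these scalings, so it is contained in $\{0,\infty\}$. By the Riemann--Hurwitz formula, $\pi$ is totally ramified over $0$. On the other hand, the $s$-adic valuation of $K_0(\!(s)\!)$ defines a point of $\Gamma$ over $0$ with ramification index one. Therefore $\deg\pi=1$.
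\end{proof}

\subsection{Foliations}
A {\bf foliation} $\cG$ on $X$ is given by a saturated subsheaf $T_\cG\subset T_{X^\circ}$ closed under the Lie bracket. Its {\bf conormal sheaf} $N^*_\cG\subset\Omega^1_{X^\circ}$ is the annihilator of $T_\cG$. If $v$ and $\eta$ are local sections of $T_\cG$ and $N^*_\cG$, then $\iota_vd\eta$ is a section of $N^*_\cG$.

If the general leaf of a foliation of rank $d$ is algebraic, then its rational first integrals form a subfield $L\subset K$ of transcendence degree $n-d$, which is algebraically closed in $K$. In this case the generic fibre of the conormal sheaf is $K\otimes_L\Omega^1_L$.

\medskip

Let $\cA\subset T_{X^\circ}$ be a coherent subsheaf, not necessarily saturated. A {\bf connection along $\cA$} is a $\C$-bilinear map of sheaves $\nabla\colon\cA\times\cA\to\cA$ such that
\[
\nabla_{gv}w=g\nabla_vw\qquad\text{and}\qquad\nabla_v(gw)=v(g)w+g\nabla_vw
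\]
for every local function $g$. A section $w$ is {\bf parallel} if $\nabla_vw=0$ for all $v$.

Let $U\subset X^\circ$ be the open subset where $\cA$ is locally free. Its complement in $X$ has codimension at least two. We regard sections of $\Sym\cA^*$ on $U$ as polynomial functions on $\cA$. For local sections $g$ of $\cO_U$ and $\ell$ of $\cA^*$, we set
\[
S(g)(v)=v(g)\qquad\text{and}\qquad S(\ell)(v)=v(\ell(v))-\ell(\nabla_vv).
\]
The first expression is $\cO_U$-linear in $v$, the second is a quadratic form in $v$, and $S(g\ell)=S(g)\ell+gS(\ell)$. Hence $S$ extends to a derivation of degree one of $\Sym\cA^*$. It defines a homomorphism of sheaves of rings
\[
\exp S=\sum_{j\ge0}\frac{S^j}{j!}\colon\cO_U\longrightarrow\prod_{j\ge0}\Sym^j\cA^*,
\]
which we call the {\bf exponential} of $\nabla$.

Let $v$ be a parallel section, either rational or defined on an analytic open subset. Then $S(Q)(v)=v(Q(v))$ for every section $Q$ of $\Sym \cA^*$, since this holds in degrees zero and one. In particular,
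\begin{equation}\label{e_flow}
S^j(g)(v)=v^j(g)\qquad\text{for all }j\ge 0.
\end{equation}

\subsection{Poisson varieties}\label{s_poisson}
A {\bf Poisson structure} on $X$ is a section $\sigma$ of $\wedge^2T_{X^\circ}$ such that $\{g,h\}=\sigma(dg,dh)$ satisfies the Jacobi identity. We denote by $\sigma^\sharp\colon\Omega^1_{X^\circ}\to T_{X^\circ}$ the induced map, so that $\sigma^\sharp(dg)=\{g,\cdot\}$ is the Hamiltonian vector field of $g$. The saturation of its image is the {\bf symplectic foliation}. Two Poisson varieties are {\bf birational} if their function fields are isomorphic as Poisson algebras over $\C$.

A foliation $\cG$ is {\bf coisotropic} if $\sigma(N^*_\cG,N^*_\cG)=0$. Its {\bf characteristic sheaf} is
\[
\cA=\sigma^\sharp(N^*_\cG)\subset T_\cG .
\]
We do not saturate it.

Near a general point, choose analytic functions $u_1,\dots,u_q$ whose differentials form a basis of $N^*_\cG$, and set $H_i=\{u_i,\cdot\}$. These vector fields span $\cA$, and they commute because $\{u_i,u_j\}=0$. We keep this notation for the rest of the paper.

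\begin{lemma}\label{l_connection}
There exists a connection $\nabla$ along $\cA$, defined on the whole of $X^\circ$, for which the vector fields $H_i$ are parallel. It satisfies
\[
\nabla_v(\sigma^\sharp\eta)=\sigma^\sharp(\iota_vd\eta)\qquad\text{and}\qquad\nabla_vw-\nabla_wv=[v,w]
\]
for all local sections $v,w$ of $\cA$ and $\eta$ of $N^*_\cG$.
\end{lemma}

\begin{proof}
We take the first formula as the definition. Its right hand side lies in $\cA$, because $v$ is tangent to $\cG$. We need to check that it vanishes whenever $\sigma^\sharp\eta=0$, and it is enough to do so near a general point.

There we may write $\eta=\sum b_i\,du_i$. Then $\iota_vd\eta=\sum v(b_i)\,du_i$, and the formula reads
\begin{equation}\label{e_local}
\nabla_v\Big(\sum b_iH_i\Big)=\sum v(b_i)H_i.
\end{equation}
If $\sum b_iH_i=0$, then taking the bracket with $H_j$ gives $\sum H_j(b_i)H_i=0$ for all $j$. Since $v$ is a combination of the $H_j$, the right hand side of \eqref{e_local} vanishes. Thus $\nabla$ is well defined. The remaining claims follow from \eqref{e_local} and from $[H_i,H_j]=0$.
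\end{proof}

Let $L=\C(Y)$ and let $\cE\subset\Der_\C(L)$ be an $L$-subspace closed under the bracket, i.e.\ the generic fibre of a foliation on $Y$. Let $\beta\in\wedge^2\cE^*$. For $\theta\in\cE$, write $p_\theta$ for the corresponding element of $\Sym_L\cE$. The rules
\begin{equation}\label{e_twisted}
\{y,y'\}=0,\qquad\{p_\theta,y\}=\theta(y),\qquad\{p_\theta,p_{\theta'}\}=p_{[\theta,\theta']}+\beta(\theta,\theta'),
\end{equation}
where $y,y'\in L$, satisfy the Jacobi identity if and only if $\beta$ is closed along $\cE$. In this case they define a Poisson structure on the fraction field of $\Sym_L\cE$, called a {\bf twisted cotangent bundle} of the foliation. If $\cE=\Der_\C(L)$, we denote it by $T^*_\beta Y$.

\section{Rationality of Hamiltonian flows}

We first show that the exponential of any connection along a positive sheaf is rational. Neither flatness nor a Poisson structure is needed here.

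\begin{theorem}\label{t_exp}
Let $\cA\subset T_{X^\circ}$ be a positive subsheaf of rank $d$ and let $\nabla$ be a connection along $\cA$. Let $t_1,\dots,t_d$ be a basis of the generic fibre of $\cA^*$.

Then, for every $g\in K$, the series $(\exp S)(g)\in K[[t_1,\dots,t_d]]$ belongs to $K(t_1,\dots,t_d)$.
\end{theorem}

\begin{proof}
Let $U_0\subset U$ be an affine open subset on which $g$ is regular and $t_1,\dots,t_d$ is a frame of $\cA^*$. Then
\[
(\exp S)(g)=\sum_Ig_It^I\qquad\text{with }g_I\in\cO(U_0).
\]
Choose a countable algebraically closed subfield $k_0\subset\C$ over which $U_0$ and all the $g_I$ are defined. Let $W$ be the union of $X\setminus U_0$ and of the closures of all the proper closed subsets of $U_0$ defined over $k_0$. Since $\cA$ is positive, there is a curve $\gamma\colon C\to U$ such that $\gamma(C)\not\subset W$ and $V=\gamma^*\cA$ is ample.

Composing $\exp S$ with the restriction to $C$, we obtain a homomorphism of sheaves of rings
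\[
e\colon\gamma^{-1}\cO_U\longrightarrow\prod_{j\ge0}\Sym^jV^*=\cO_{\widehat{\mathbb V}},
\]
whose component of degree zero is $\gamma^*$. The polar divisor of $g$ does not contain $\gamma(C)$. Since $U$ is smooth, near each point of $\gamma(C)$ we may write $g=g_1/g_2$ with $g_1,g_2$ regular and $\gamma^*g_2\neq0$. The quotients $e(g_1)/e(g_2)$ glue to a formal-rational function on $\widehat{\mathbb V}$. By Lemma \ref{l_formal}, there are $P,Q\in\C(C)[t_1,\dots,t_d]$ with $Q\neq0$ such that
\[
Q\cdot\sum_I(\gamma^*g_I)\,t^I=P.
\]

The set $\gamma^{-1}(W)$ is countable. Thus we may pick $c\in C$ such that $x=\gamma(c)\notin W$, the coefficients of $P$ and $Q$ are regular at $c$, and $Q$ does not specialise to zero. It follows that $\sum g_I(x)t^I$ is a rational function over $\C$.

By our choice of $W$, evaluation at $x$ embeds $k_0(U_0)$ in $\C$. Once a bound on the degrees is fixed, the existence of a non-zero denominator for a power series is the existence of a non-trivial solution of a homogeneous linear system, whose entries are coefficients of the series. Hence $\sum g_It^I$ is rational over $k_0(U_0)$, and therefore over $K$.
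\end{proof}

We now apply this to the connection of Lemma \ref{l_connection}.

\begin{proof}[Proof of Theorem \ref{t_liouville}]
After renumbering, we may assume that $H_1,\dots,H_d$ is a basis of $\cA$ near a general point $x$. As these vector fields commute, the saturation of $\cA$ is a foliation $\cH\subset\cG$.

We first show that $\cH$ has algebraic leaves. For $c\in\C^d$ small, let $\Phi_x(c)$ be the image of $x$ under the time one flow of $\sum c_iH_i$. Then $\Phi_x$ parametrises the germ of the leaf of $\cH$ through $x$. By \eqref{e_flow}, the Taylor series of $g\circ\Phi_x$ is the value at $x$ of $(\exp S)(g)$, up to a linear change of variables. We apply Theorem \ref{t_exp} to generators of the coordinate ring of an affine open subset of $X$. It follows that, for general $x$, the map $\Phi_x$ is the germ of a rational map $\C^d\dashrightarrow X$. Thus the leaf through $x$ is algebraic. Let $L=\C(Y)$ be the field of rational first integrals of $\cH$.

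\medskip

Next, we construct a parallel rational basis of $\cA$. Let $y_1,\dots,y_{n-d}$ be a transcendence basis of $L$. Since $\cH\subset\cG$, the generic fibre $N$ of $N^*_\cG$ is a subspace of $\bigoplus K\,dy_j$. If $v$ is a rational section of $\cA$, then
\[
\iota_vd\Big(\sum a_j\,dy_j\Big)=\sum v(a_j)\,dy_j,
\]
and this operator preserves $N$. Let $\xi_1,\dots,\xi_q$ be the basis of $N$ in reduced row echelon form. Then $\iota_vd\xi_i$ is an element of $N$ whose pivot coordinates vanish, so it is zero. Hence the coefficients of the $\xi_i$ lie in $L$, which shows that $\cG$ is pulled back from $Y$.

By Lemma \ref{l_connection}, the rational vector fields $\sigma^\sharp(\xi_i)$ are parallel, and they span $\cA$ generically. From now on, we let $D_1,\dots,D_d$ be any parallel rational basis of $\cA$. By Lemma \ref{l_connection} again, these are commuting $L$-derivations of $K$.

\medskip

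Let $t_1,\dots,t_d$ be the dual basis. By \eqref{e_flow} and Theorem \ref{t_exp}, we have a homomorphism of $L$-algebras
\[
\exp S=\exp(t_1D_1+\dots+t_dD_d)\colon K\longrightarrow K(t_1,\dots,t_d).
\]
Since the $D_i$ commute, it defines a birational action of $\mathbb G_a^d$ over $L$ on the generic fibre of $X\dashrightarrow Y$, which is geometrically integral of dimension $d$. By Weil's regularisation theorem \cite{Weil55}, this action is regular on some birational model over $L$.

The $D_i$ are linearly independent over $K$. Thus the general geometric stabiliser is finite, hence trivial, and there is a unique open orbit. This orbit is a $\mathbb G_a^d$-torsor over $L$, and every such torsor is trivial. Therefore
\[
K=L(p_1,\dots,p_d)\qquad\text{and}\qquad D_i=\partial/\partial p_i.
\]
This proves (1).

\medskip

We now compute the brackets. Let $R$ be the ring of germs of analytic functions at $x$ which are killed by $H_1,\dots,H_d$. Each $H_i$ is a derivation of the Poisson bracket, so $R$ is closed under the bracket. It follows that $L$ is a Poisson subfield.

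Since $(H_i)$ and $(D_i)$ are both parallel bases, we have $H_i=\sum_jb_{ij}D_j$ with $(b_{ij})\in\mathrm{GL}_d(R)$. In particular $H_i(p_j)=b_{ij}$. Hence, for $y\in R$,
\begin{equation}\label{e_brackets}
H_i\{p_j,y\}=\{b_{ij},y\}\in R,\qquad H_i\{p_j,p_l\}=\{b_{ij},p_l\}+\{p_j,b_{il}\}.
\end{equation}
Thus $\{p_j,y\}$ is killed by any product of two of the $H_i$, and $\{p_j,p_l\}$ by any product of three. The same then holds for the $D_i$, which gives the bounds on the degrees in (2).

At the point $x$, the image of $N^*_\cG$ in the symplectic vector space $\Omega^1_X(x)/\ker\sigma^\sharp$ is isotropic of dimension $d$. The conormal space of $\cH$ is the preimage of its orthogonal. Hence $d\le k$, and the restriction of $\sigma$ to this conormal space has rank $2k-2d$. Thus (2) follows.

\medskip

Finally, assume that $k=d$. Then $\{R,R\}=0$. By the first equation in \eqref{e_brackets} we have $\{p_j,R\}\subset R$, and so $\theta_j=\{p_j,\cdot\}$ restricts to a derivation of $L$. By the second equation,
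\[
\{p_i,p_j\}=\sum_lc_{ij}^lp_l+\beta_{ij}\qquad\text{with }c_{ij}^l,\beta_{ij}\in L.
\]
The isotropic subspace above is now Lagrangian. Hence the Hamiltonian vector fields $\{y,\cdot\}=-\sum_j\theta_j(y)D_j$, for $y\in L$, span $\cA$ generically. It follows that $\theta_1,\dots,\theta_d$ are linearly independent over $L$.

The Jacobi identity gives $[\theta_i,\theta_j]=\sum c_{ij}^l\theta_l$, so their span $\cE$ is a foliation on $Y$. Define $\beta\in\wedge^2\cE^*$ by $\beta(\theta_i,\theta_j)=\beta_{ij}$. Then the bracket on $K$ is given by \eqref{e_twisted}, with $p_{\theta_j}=p_j$, and (3) follows.
\end{proof}

\begin{remark}
Strict positivity is needed. Let $E$ be an elliptic curve with invariant vector field $\partial_x$, and consider $\sigma=\partial_x\wedge y\partial_y$ on $E\times\mathbb P^1$. The characteristic sheaf of the projection to $E$ is trivial, and the flow $y\mapsto e^ty$ is not rational in $t$. On a product of two elliptic curves the characteristic sheaf of a projection is again trivial, and its leaves are not even uniruled.
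\end{remark}

\begin{proof}[Proof of Theorem \ref{t_unstable}]
Outside a subset of codimension at least two, $\sigma^\sharp$ maps onto the subbundle $T_\cF$ and induces a symplectic form on it. The resulting isomorphism $T_\cF\simeq T_\cF^*$ preserves Harder--Narasimhan filtrations. Thus, if $T^{\ge0}\subset T_\cF$ is the part of non-negative slope, then its symplectic orthogonal is $T^{>0}$.

The Lie bracket induces a linear map $T^{\ge0}\otimes T^{\ge0}\to T_\cF/T^{\ge0}$. Its source has non-negative minimal slope modulo torsion, and its target has negative maximal slope, so it vanishes. Hence $T^{\ge0}$ defines a foliation $\cG$. In codimension one we have
\[
\sigma^\sharp(N^*_\cG)=(T^{\ge0})^\perp=T^{>0}\subset T_\cG.
\]
Therefore $\cG$ is coisotropic, and its characteristic sheaf is positive by Lemma \ref{l_positive}(1). Theorem \ref{t_liouville} now applies and shows, in particular, that $X$ is ruled. Since $T_\cF$ has slope zero, it is semistable exactly when $T^{>0}=0$.
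\end{proof}

We can now prove our main result.

\begin{proof}[Proof of Theorem \ref{t_main}]
Let $\cG$ be the foliation induced by $f$. Then $f^*\Omega^1_B\to N^*_\cG$ is generically an isomorphism. By Lemma \ref{l_positive}, the sheaf $f^*\Omega^1_B$ is positive and $\sigma$ vanishes on $f^*\Omega^1_B\otimes f^*\Omega^1_B$. Thus $\C(B)$ is Poisson commutative and $\cG$ is coisotropic. Its characteristic sheaf has rank $d$. If $d=0$, then (1) holds with $Y=X$. Otherwise this sheaf is positive by Lemma \ref{l_positive}(2), and Theorem \ref{t_liouville} applies, with $\C(B)\subset L$.

Here we may take $u_1,\dots,u_b$ to be a transcendence basis of $\C(B)$. The $H_i$ are then rational, so in the proof of Theorem \ref{t_liouville} we may choose $D_i=H_i$. The vector fields $\partial/\partial p_i$ are therefore Hamiltonian and preserve $\sigma$. This proves (1).

If $\sigma$ is generically symplectic, then $\sigma^\sharp$ is injective. Hence $d=b$ and $\dim X=2k\ge2b$. If equality holds then $L$ is algebraic over $\C(B)$, and $L=\C(B)$ since $f$ has connected fibres. A foliation of rank $b$ on $B$ is the whole tangent sheaf. Thus (2) follows from Theorem \ref{t_liouville}(3).

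\medskip

It remains to prove (3). Given $(B,\beta)$, let $D$ be the polar divisor of $\beta$. The sheaf $\mathcal T=T_B(-D)$ is closed under the Lie bracket and $\beta$ is regular on it. Hence \eqref{e_twisted} defines a Poisson structure on the vector bundle $\Spec_B\Sym\mathcal T$. In a local frame $\theta_1,\dots,\theta_b$ of $\mathcal T$, with fibre coordinates $p_i=p_{\theta_i}$, it is given by
\[
\sum_i\partial_{p_i}\wedge\theta_i+\sum_{i<j}\Big(\sum_lc_{ij}^lp_l+\beta_{ij}\Big)\partial_{p_i}\wedge\partial_{p_j},
\]
where $c_{ij}^l$ and $\beta_{ij}$ are local regular functions on $B$. The vector fields $\partial_{p_i}$ and $p_l\partial_{p_i}$ are regular on $\mathbb P^b$. Thus the structure extends to the projective completion of the bundle, which is the required smooth model.

Let $\psi$ be a Poisson isomorphism from the function field of $T^*_{\beta'}B'$ to that of $T^*_\beta B$. Since $B$ and $B'$ are not uniruled, they are the maximal rationally connected quotients of these varieties (cf.\ \cite[IV.5]{Kol96}). Hence $\psi$ maps $\C(B')$ onto $\C(B)$, and we identify these two fields by $\psi$.

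For $\theta\in\Der_\C\C(B)$, the function $\lambda(\theta)=\psi(p_\theta)-p_\theta$ Poisson commutes with $\C(B)$. It is therefore independent of the fibre coordinates, and lies in $\C(B)$. It is also $\C(B)$-linear in $\theta$, so $\lambda$ is a rational $1$-form. By \eqref{e_twisted}, the substitution $p_\theta\mapsto p_\theta+\lambda(\theta)$ respects the brackets if and only if $\beta'=\beta+d\lambda$. This proves both implications.
\end{proof}

\section{Some open problems}\label{s_open}
In Theorem \ref{t_main} we assumed that $f$ is a morphism. A Poisson structure does not in general lift to a resolution of a rational map, so we ask:

\begin{question}
Does Theorem \ref{t_main} hold if $X$ is smooth and $f$ is only a dominant rational map with irreducible general fibre?
\end{question}

In order to iterate Theorem \ref{t_liouville}, one would need a positive answer to the following:

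\begin{question}
Is the Poisson field $L$ of Theorem \ref{t_liouville} the function field of a normal projective Poisson variety?
\end{question}

Lastly, Bondal's conjecture predicts that, on a Fano Poisson manifold of dimension greater than $2j$, the locus where the rank is at most $2j$ has dimension at least $2j+1$. It is known in dimension at most five \cite{DPPT26}. A counterexample would contain a Poisson subvariety whose rank is constant outside a subset of codimension two. Theorem \ref{t_unstable} describes the unstable part of the symplectic foliation on its normalisation, but it gives no information on the part of slope zero.

\begin{question}
What is the birational structure of a normal projective Poisson variety whose rank is constant in codimension one and whose symplectic foliation is semistable for every polarisation?
\end{question}

\end{document}
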